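\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}

\title{\bf LC-positivity and nested intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wang and Yeh proved that the transformation $z_n=\sum_k a(n,k)x_k$ preserves
log-concavity when the triangle $\{a(n,k)\}$ is LC-positive, and that
$z_n=\sum_k a(n,k)x_ky_{n-k}$ does so when the triangle is double LC-positive.
We give a short proof of these theorems. The passage from one sequence to two,
which is the hard part, comes down to the fact that two intervals with a common
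center are nested. We also give a short proof of their extension of Liggett's
theorem.
\end{abstract}

\section{Introduction}

A sequence $\{x_k\}$ of nonnegative numbers is {\it log-concave} if its support
is an interval of integers and $x_{k-1}x_{k+1}\le x_k^2$ at every interior
index $k$. Such a sequence satisfies
\begin{equation}\label{lc}
x_{i-1}x_{j+1}\le x_ix_j\qquad (i\le j).
\end{equation}
Indeed, if the left side is positive, then so are $x_{i-1},\ldots,x_{j+1}$,
and the ratios $x_{k+1}/x_k$ do not increase in this range.

Given a triangle $\{a(n,k)\}_{0\le k\le n}$ of nonnegative numbers and two
sequences $\{x_k\}_{k\ge0}$ and $\{y_k\}_{k\ge0}$, put
\begin{equation}\label{z}
z_n=\sum_{k=0}^n a(n,k)x_ky_{n-k},\qquad n\ge 0.
\end{equation}
In the terminology of Wang and Yeh~\cite{WY}, the triangle is {\it double PLC} if
\begin{equation}\label{goal}
z_{n-1}z_{n+1}\le z_n^2\qquad(n\ge1)
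\end{equation}
for all log-concave $\{x_k\}$ and $\{y_k\}$. It is {\it PLC} if (\ref{goal})
holds for all log-concave $\{x_k\}$ and $y_k\equiv1$. The classical double PLC
triangles are the constant triangle (see Karlin~\cite{Kar}) and the Pascal
triangle (Walkup~\cite{Wal}).

The criterion of Wang and Yeh is stated in terms of the truncated row polynomials
$$\A_r(n;q)=\sum_{k=r}^n a(n,k)q^k .$$
The triangle is {\it LC-positive} if every coefficient of
\begin{equation}\label{lcp}
\A_r(n;q)^2-\A_r(n-1;q)\A_r(n+1;q)
\end{equation}
is nonnegative for all $r\ge0$ and $n\ge1$. (Empty sums are zero, so the
condition is automatic for $n\le r$.) It is {\it double LC-positive} if, in
addition, the reciprocal triangle $a^*(n,k)=a(n,n-k)$ is LC-positive.
The main results of~\cite{WY}, Theorems 2.3 and 2.5 there, say that
LC-positive implies PLC and that double LC-positive implies double PLC.

\begin{rem}
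The conclusion proved in~\cite{WY}, and here, is the inequality (\ref{goal}).
The hypotheses do not force the support of $\{z_n\}$ to be an interval: the
triangle whose only nonzero entries are $a(0,0)=a(3,0)=1$ is double
LC-positive. If all $a(n,k)$ are positive, the support of $\{z_n\}$ is the sum
of the supports of $\{x_k\}$ and $\{y_k\}$, and so is an interval.
\end{rem}

\begin{ex}
Let $a(n,k)=\binom nk$, a case also treated in~\cite{WY}. For $s\ge 2r$,
Pascal's rule turns the coefficient of $q^s$ in (\ref{lcp}) into the
telescoping sum
\begin{multline*}
\sum_{k=r}^{s-r}\left[\binom{n-1}{k-1}\binom{n}{s-k}
-\binom{n-1}{k}\binom{n}{s-k-1}\right]\\
=\frac{s-2r+1}{n}\binom{n}{r-1}\binom{n}{s-r}\ge0.
\end{multline*}
As $a^*=a$, the triangle is double LC-positive, and the criterion gives
Walkup's theorem.
\end{ex}

Wang and Yeh prove their first theorem by grouping the products $x_ix_j$
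according to $i+j$ and summing by parts. The same argument is used in recent
work \cite[Lemma C.2]{DZ}. For the second theorem they first show that the
triangles $\{a(n,k)x_k\}$, $\{a(n,k)y_{n-k}\}$ and $\{a(n,k)x_ky_{n-k}\}$ are
LC-positive \cite[Proposition 2.4]{WY}. This takes a split by parity, a
reindexing that exhibits the reciprocal triangle, and an estimate of the
boundary terms that the reindexing creates. Ahmia and Belbachir~\cite{AB}
extended both theorems to generalized triangles.

Other proofs are known for binomial weights. Walkup's theorem was reproved by
Nayar and Oleszkiewicz~\cite{NO} and by Marsiglietti and Melbourne~\cite{MM}.
Liggett~\cite{Lig} proved the more general conjecture of Pemantle~\cite{Pem}
that convolution preserves ultra-log-concavity. Later proofs of this use mixed
volumes~\cite{Gur}, the Johnson scheme~\cite{KN} and Lorentzian
polynomials~\cite{BH}.

In Section 2 we prove both theorems for arbitrary triangles, using nothing but
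(\ref{lc}) and the definitions. We keep the grouping of terms from~\cite{WY},
and our proof of the first theorem is theirs in different notation. We then
decompose both sequences of grouped products into indicators of centered
intervals. This is the standard layer-cake decomposition. Kahn and Neiman
\cite[Lemma 15]{KN} apply it to both factors in the binomial case, and finish
with a coupling and a computation with binomial coefficients. As far as we
recall, the proof in~\cite{NO} for the Pascal triangle is close in spirit too,
and we claim nothing new for that case. Our observation is that, for a general
triangle, no computation remains after the decomposition: the longer interval
may be discarded, and what is left is the hypothesis. In Section 3 we give a
separate short proof of the extension of Liggett's theorem in
\cite[Theorem 3.10]{WY}.

\section{Theorems}

A {\it window} on $\{0,\ldots,s\}$ is the indicator sequence of an interval
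$r\le i\le s-r$, where $r$ is an integer with $0\le r\le s/2$. Thus it equals
$1$ exactly when $|i-s/2|$ is at most its {\it radius} $s/2-r$.
We write $\one$ for an all-ones sequence.

\begin{lem}\label{layer}
If $\{x_k\}$ is log-concave, then the sequence $X_i=x_ix_{s-i}$, $0\le i\le s$,
is a nonnegative linear combination of windows.
\end{lem}
\begin{proof}
We have $X_i=X_{s-i}$, and $0\le X_0\le X_1\le\cdots\le X_{\lfloor s/2\rfloor}$
by (\ref{lc}). Give the window $r\le i\le s-r$ the coefficient $X_r-X_{r-1}$,
where $X_{-1}=0$.
\end{proof}

Put $w(i,j)=a(i+j,i)$ for $i,j\ge0$, so that $z_m=\sum_{i+j=m}w(i,j)x_iy_j$.
Passing to the reciprocal triangle interchanges $i$ and $j$.
Fix $n\ge1$ and let $m\in\{n-1,n\}$. For sequences $X=(X_0,\ldots,X_s)$ and
$Y=(Y_0,\ldots,Y_t)$ with $s+t=2n$, define the bilinear form
$$S_m(X,Y)=\sum_{\substack{0\le i\le s,\ 0\le j\le t\\ i+j=m}}
w(i,j)\,w(s-i,t-j)\,X_iY_j .$$
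A term of the product $z_mz_{2n-m}$ is indexed by two pairs $(i,j)$ and
$(i',j')$. Grouping the terms by $(s,t)=(i+i',j+j')$ gives
\begin{equation}\label{expand}
z_mz_{2n-m}=\sum_{s+t=2n}S_m(X,Y),\qquad X_i=x_ix_{s-i},\quad Y_j=y_jy_{t-j}.
\end{equation}
So (\ref{goal}) follows if $S_{n-1}(X,Y)\le S_n(X,Y)$ for each $(s,t)$.
The hypotheses are inequalities of the same form.

\begin{lem}\label{hyp}
Let $I$ and $J$ be windows on $\{0,\ldots,s\}$ and $\{0,\ldots,t\}$
respectively, where $s+t=2n$.
\begin{enumerate}
\item[\rm(i)] If $\{a(n,k)\}$ is LC-positive, then $S_{n-1}(I,\one)\le S_n(I,\one)$.
\item[\rm(ii)] If $\{a^*(n,k)\}$ is LC-positive, then $S_{n-1}(\one,J)\le S_n(\one,J)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be the window $r\le i\le s-r$. The polynomial $\A_r(m;q)$ is the sum of
$w(i,j)q^i$ over the pairs with $i+j=m$ and $i\ge r$. Hence $S_m(I,\one)$ is the
coefficient of $q^s$ in $\A_r(m;q)\A_r(2n-m;q)$, and (i) says that the
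coefficient of $q^s$ in (\ref{lcp}) is nonnegative. Interchanging $i$ and $j$
gives (ii).
\end{proof}

\begin{thm}[Wang and Yeh]\label{thm1}
Every LC-positive triangle is PLC.
\end{thm}
\begin{proof}
When $y_k\equiv1$ we have $Y=\one$ in (\ref{expand}), and
$S_{n-1}(X,\one)\le S_n(X,\one)$ by Lemmas~\ref{layer} and~\ref{hyp}(i).
\end{proof}

\begin{thm}[Wang and Yeh]\label{thm2}
Every double LC-positive triangle is double PLC.
\end{thm}
\begin{proof}
By (\ref{expand}), Lemma~\ref{layer} and bilinearity, it is enough to prove
$S_{n-1}(I,J)\le S_n(I,J)$ for windows $I$ and $J$. Suppose that the radius of
$I$ is at most that of $J$. If $i+j=n$, then $|i-s/2|=|j-t/2|$, and so
$I_iJ_j=I_i$. Hence
\begin{equation}\label{chain}
S_{n-1}(I,J)\le S_{n-1}(I,\one)\le S_n(I,\one)=S_n(I,J),
\end{equation}
where the first inequality holds because $w\ge0$ and the second is
Lemma~\ref{hyp}(i). If $J$ has the smaller radius, interchange the roles of $I$
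and $J$ and use Lemma~\ref{hyp}(ii).
\end{proof}

The LC-positivity of the weighted triangle, which is a step toward
Theorem~\ref{thm2} in~\cite{WY}, is now a by-product.

\begin{cor}
Let $\{x_k\}$ and $\{y_k\}$ be log-concave. If $\{a(n,k)\}$ is double
LC-positive, then so is $\{a(n,k)x_ky_{n-k}\}$.
\end{cor}
\begin{proof}
Fix $r$ and replace $x_0,\ldots,x_{r-1}$ by zeros, which keeps $\{x_k\}$
log-concave. For the new triangle, the coefficient of $q^s$ in (\ref{lcp}) is
then $S_n(X,Y)-S_{n-1}(X,Y)$, with $X$ and $Y$ as in (\ref{expand}). We have just
shown that this is nonnegative. The same reasoning applies to the reciprocal
triangle $\{a^*(n,k)y_kx_{n-k}\}$.
\end{proof}

\section{Applications}

The principal application of LC-positivity in~\cite{WY} is Theorem~\ref{lig}
below. Its proof there needs explicit lower bounds from
\cite[Proposition 2.4]{WY}, a proposition that we have bypassed. We show that
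these bounds can be avoided as well. Nothing in Section 2 depends on this
section.

Sequences are now indexed by $\mathbb Z$, and one-sided sequences are extended
by zeros. Shifts, reflections and termwise products clearly preserve
log-concavity. For $\la,\mu\ge0$, so does the operator
$(\Lop u)_k=\la u_k+\mu u_{k-1}$. Indeed, the support of $\Lop u$ is an
interval, and, as noted in~\cite{WY},
$(\Lop u)_k^2-(\Lop u)_{k-1}(\Lop u)_{k+1}$ equals
$$\la^2(u_k^2-u_{k-1}u_{k+1})+\la\mu(u_{k-1}u_k-u_{k-2}u_{k+1})
+\mu^2(u_{k-1}^2-u_{k-2}u_k)\ge0 .$$

The first lemma is the classical Cauchy--Binet argument for convolutions
(see~\cite{Kar}), applied to four sequences. The two properties of $F$ behind
it, log-supermodularity and invariance under the diagonal shift, are the
multiplicative form of Murota's L-concavity~\cite{Mur}. For $0\le i\le4$, let
$e_i\in\mathbb Z^4$ consist of $i$ ones followed by $4-i$ zeros.

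\begin{lem}\label{cb}
Let $f_1,\ldots,f_4$ be log-concave sequences such that each sum
$$F(p)=\sum_{m\in\mathbb Z}\ \prod_{\nu=1}^4f_\nu(m+p_\nu),\qquad p\in\mathbb Z^4,$$
has finitely many nonzero terms. Put $M_{ij}=F(e_i+e_j)$. Then
\begin{equation}\label{cross}
M_{ij}M_{kl}\le M_{ik}M_{jl}\qquad(0\le i\le j\le k\le l\le3).
\end{equation}
\end{lem}
\begin{proof}
Let $p=e_j+e_l-e_4$. The vectors $d=e_k-e_j$ and $d'=e_i+e_4-e_l$ are the
indicators of the disjoint sets $\{j+1,\ldots,k\}$ and
$\{1,\ldots,i\}\cup\{l+1,\ldots,4\}$. Since $F$ is invariant under translation
by $e_4$,
$$M_{jl}=F(p),\quad M_{kl}=F(p+d),\quad M_{ij}=F(p+d'),\quad M_{ik}=F(p+d+d').$$
Let $\phi_m$, $\psi_m$ and $g_m$ be the products of $f_\nu(m+p_\nu)$ over the
first set, the second set and the remaining indices, empty products being $1$.
Expanding both sides shows that
\begin{multline*}
M_{ik}M_{jl}-M_{ij}M_{kl}\\
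=\sum_{h<m}g_hg_m(\phi_{h+1}\phi_m-\phi_h\phi_{m+1})
(\psi_{h+1}\psi_m-\psi_h\psi_{m+1}).
\end{multline*}
As $\phi$ and $\psi$ are log-concave, every factor is nonnegative by (\ref{lc}).
\end{proof}

\begin{lem}\label{block}
Let $(b_{ij})_{0\le i,j\le3}$ be a symmetric matrix with nonnegative entries
such that $b_{ij}b_{kl}\le b_{ik}b_{jl}$ whenever $i\le j\le k\le l$. Then
$$(b_{00}+2b_{01}+b_{11})(b_{22}+2b_{23}+b_{33})
\le(b_{02}+b_{03}+b_{12}+b_{13})^2 .$$
\end{lem}
\begin{proof}
The right side minus the left side is the sum of
$T_{ijkl}=b_{ik}b_{jl}-b_{ij}b_{kl}$ over $i,j\in\{0,1\}$ and $k,l\in\{2,3\}$.
Since $T_{ijkl}=T_{jilk}$, all these terms are nonnegative by hypothesis, except
possibly
$$T_{0132}=T_{1023}=b_{03}b_{12}-b_{01}b_{23}.$$
So we may assume that $b_{01}b_{23}>0$ and
$b_{03}b_{12}=(1-\varepsilon)b_{01}b_{23}$ with $\varepsilon>0$. By hypothesis,
\begin{align*}
(b_{00}b_{23})(b_{01}b_{22})&\le(b_{02}b_{03})(b_{02}b_{12}),\\
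(b_{11}b_{23})(b_{01}b_{33})&\le(b_{12}b_{13})(b_{03}b_{13}).
\end{align*}
Dividing by $b_{01}b_{23}$, we get $T_{0022}\ge\varepsilon b_{02}^2$ and
$T_{1133}\ge\varepsilon b_{13}^2$. Also
$T_{0132}=-\varepsilon b_{01}b_{23}\ge-\varepsilon b_{02}b_{13}$. Therefore
\[T_{0022}+T_{1133}+T_{0132}+T_{1023}\ge\varepsilon(b_{02}-b_{13})^2\ge0.\qedhere\]
\end{proof}

The completed square plays the part of the arithmetic-geometric mean inequality
in the proof of \cite[Theorem 3.10]{WY}, which is the following statement.

\begin{thm}[Wang and Yeh]\label{lig}
Let $\alpha,\beta,\la,\mu\ge0$ and $n\ge1$. Suppose that
$\{u_k\}_{k\in\mathbb Z}$, $\{v_k\}_{k\ge0}$, $\{x_k\}_{k\ge0}$ and
$\{y_k\}_{k\ge0}$ are log-concave, and put $a(m,k)=(\Lop^mu)_k$. Then the numbers
\begin{align*}
z_{n-1}&=\sum_{k=0}^{n-1}a(n-1,k)
(\alpha^2v_k+2\alpha\beta v_{k+1}+\beta^2v_{k+2})x_ky_{n-1-k},\\
z_n&=\sum_{k=0}^{n}a(n,k)(\alpha v_k+\beta v_{k+1})x_ky_{n-k},\\
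z_{n+1}&=\sum_{k=0}^{n+1}a(n+1,k)v_kx_ky_{n+1-k}
\end{align*}
satisfy $z_{n-1}z_{n+1}\le z_n^2$.
\end{thm}
\begin{proof}
The sequence $c_k=a(n-1,k)$, $k\in\mathbb Z$, is log-concave, and
$$a(n,k)=\mu c_{k-1}+\la c_k,\qquad
a(n+1,k)=\mu^2c_{k-2}+2\la\mu c_{k-1}+\la^2c_k .$$
Apply Lemma~\ref{cb} to $f_1(k)=c_{k-2}$, $f_2(k)=y_{n+1-k}$, $f_3(k)=v_k$ and
$f_4(k)=x_k$. The sums are finite because $x$ and $y$ vanish at negative
indices. For $i,j\in\{0,1\}$ we have
\begin{align*}
M_{ij}&=\sum_k c_{k-2+i+j}\,v_k\,x_ky_{n+1-k},\\
M_{i,2+j}&=\sum_k c_{k-1+i}\,v_{k+j}\,x_ky_{n-k},\\
M_{2+i,2+j}&=\sum_k c_k\,v_{k+i+j}\,x_ky_{n-1-k}.
\end{align*}
Let $(\theta_0,\theta_1,\theta_2,\theta_3)=(\mu,\la,\alpha,\beta)$. The matrix
$b_{ij}=\theta_i\theta_jM_{ij}$ inherits (\ref{cross}), and
\begin{gather*}
z_{n+1}=b_{00}+2b_{01}+b_{11},\qquad z_{n-1}=b_{22}+2b_{23}+b_{33},\\
z_n=b_{02}+b_{03}+b_{12}+b_{13}.
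\end{gather*}
Now apply Lemma~\ref{block}.
\end{proof}

Liggett's inequality \cite[Theorem 3]{Lig} is the case in which
$\alpha=\beta=\la=\mu=1$ and $u$ is the indicator of $\{0\}$.

\section{Concluding remarks}

The chain (\ref{chain}) explains why one condition on the triangle and one on
its reciprocal are enough. Give each lattice point $(i,j)$ of
$[0,s]\times[0,t]$ the weight $w(i,j)w(s-i,t-j)$. Double LC-positivity says
that the line $i+j=n$ carries at least as much weight as the line $i+j=n-1$
inside every centered vertical or horizontal strip. Theorem~\ref{thm2} needs
the same comparison inside the intersection of a vertical and a horizontal
strip. The first line passes through the center, so it loses nothing when the
narrower strip is cut by the wider one. The second line can only lose weight.

The argument treats each pair $(s,t)$ separately and ignores cancellation
between different pairs. It therefore does not address the problem, raised
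in~\cite{WY}, of characterizing all PLC triangles.

\end{document}
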